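# A one-cluster proof of the synchronization criterion on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyanskiy, Rigollet and Yao proved a third-derivative criterion under which every non-synchronized equilibrium of a mean-field particle system on the circle is unstable. We derive it in a few lines from one inequality, testing stability only by moving one cluster at a time. Their lemma on the global arrangement of gaps and their separate treatment of the largest gap are not needed. Together with the balance of forces on a single cluster, the same inequality proves synchronization of self-attention dynamics in about a page. This replaces a numerical analysis of twelve parameter ranges and extends the proved range from $\beta\ge-0.16$ to $\beta\ge-1/4$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $f\in C^3(\mathbb T)$. Consider the system

$$\dot x_i=-\sum_{j=1}^n f(x_i-x_j),\qquad 1\le i\le n. \tag{1}$$

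A configuration is *synchronized* if $x_1=\dots=x_n$. *Global synchronization* means that almost every trajectory converges to a synchronized configuration. The Kuramoto model is $f=\sin$. Self-attention dynamics is, up to a change of time scale,

$$f_\beta(t)=\sin t\;e^{\beta(\cos t-1)}.$$

### Previous results

Taylor [2] showed that the Kuramoto model has no non-synchronized stable equilibrium. Geshkovski, Letrouit, Polyanskiy and Rigollet [3] proved global synchronization for $f_\beta$ when $0\le\beta\lesssim1/n$ or $\beta\gtrsim n^2$. Criscitiello, Rebjock, McRae and Boumal [4] proved it for $0<\beta\le1$.

Polyanskiy, Rigollet and Yao [1] proved the general criterion stated below. They deduced global synchronization for $\beta\ge-0.16$, gave numerical evidence down to $\beta=-0.25$, and showed that it can fail for $\beta<-2/3$. I know of no other proof of their criterion or of the full range $\beta\ge0$. See [5] for a survey.

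### Statements

Given a configuration, let $X\subset\mathbb T$ be the set of occupied positions, called *clusters*. Let $m_a$ be the number of particles at $a\in X$. Put

$$d_a=\sum_{b\in X\setminus\{a\}}m_b\,f'(a-b),\qquad A=\int_{\mathbb T}\max(f''',0).$$

Thus $d_a$ is the stiffness with which the other clusters hold $a$ in place.

**Theorem 1** (the criterion of [1, Theorem 2.1]). *Let $f$ be nonconstant and let $\tau\in(0,\pi]$. Suppose that $f'(t)<0$ for $\tau<|t|\le\pi$, and that*

$$\tau A\le4\Big(1+\frac{\tau}{2\pi}\Big)f'(0). \tag{2}$$

*Then every non-synchronized stationary point of (1) has a cluster with $d_a<0$. If $f'$ is even, in particular if $f$ is odd, the point is locally unstable: its Jacobian has a positive eigenvalue.*

This is the full content of the theorem in [1], with two implicit assumptions made explicit. First, $f\equiv0$ must be excluded; other constants have no stationary points. Second, for general $f$ the proof in [1] finds a set $I$ of particles with $\sum_{i\in I,\,j\notin I}f'(x_i-x_j)<0$, and passing from this to an eigenvalue uses the symmetry of the Jacobian. Theorem 1 also gives such a set for general $f$, namely a single cluster, for which the sum is $m_ad_a$. The appendix shows that the eigenvalue conclusion is false without symmetry.

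**Theorem 2.** *The conclusions of Theorem 1 hold for $f=f_\beta$ whenever $\beta\ge-1/4$.*

Global synchronization follows from either theorem by a standard argument, given in Section 4.

### What is new

Two ingredients are borrowed. Testing stability by rotating a set of particles goes back to Taylor [2]. Integrating the third derivative of the force against a parabola on each gap comes from [1]; it is the error formula for the trapezoidal rule.

The proof in [1] estimates gap by gap, so it must control the long gaps. It first uses rotations of unions of clusters to prove that at most one gap exceeds $\tau$ (Lemma 3.1 there). It then isolates the largest gap and bounds the mass at its endpoints (Lemma 3.2 and Corollary 3.3).

We estimate cluster by cluster. All that is then needed is that a stable cluster has one nearby neighbour, which is immediate. The structural lemma, the rotations of several clusters and the exceptional gap all disappear, and the constant improves.

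The remaining question concerns a single cluster, so we can also use the balance of forces on that cluster. For self-attention with large $\beta$ this gains a factor of two. Crude bounds on $A$ then suffice, in place of the numerical estimates in Section 5 and Appendices A–C of [1].

## 2. Proof of the criterion

Fix a non-synchronized stationary point. The clusters cut the circle into at least two arcs, called *gaps*. Let $l_a,r_a\in(0,2\pi)$ be the lengths of the two gaps next to $a$, and set

$$S_a=\frac1{l_a}+\frac1{r_a}.$$

**Lemma 3.** *For every $f\in C^3(\mathbb T)$,*

$$\sum_{a\in X}S_a\,d_a\ \le\ \sum_{a\in X}m_a\Big(\frac A4-f'(0)\,S_a\Big). \tag{3}$$

*Proof.* The function $\chi(t)=\sum_b m_bf(t-b)$ vanishes on $X$ by stationarity, and $\chi'(a)=d_a+m_af'(0)$. On each gap $[a,b]$ put $W(t)=(t-a)(b-t)/(b-a)^2$, so that $0\le W\le\frac14$. Then

$$\int_a^bW\chi'''=\big[W\chi''-W'\chi'+W''\chi\big]_a^b=\frac{\chi'(a)+\chi'(b)}{b-a}.$$

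Adding over the gaps gives

$$\sum_aS_a\big(d_a+m_af'(0)\big)=\sum_bm_b\int_{\mathbb T}W(t)f'''(t-b)\,dt\le\frac A4\sum_bm_b.\qquad\square$$

**Proof of Theorem 1.** A nonconstant periodic function has $A>0$, so $f'(0)>0$ by (2).

Suppose that $d_a\ge0$ for every $a$. Since $f'<0$ outside $[-\tau,\tau]$, each cluster has another cluster within distance $\tau$. Hence $S_a>1/\tau+1/(2\pi)$, and (2) gives $f'(0)S_a>A/4$. The right side of (3) is then negative and the left side is nonnegative, a contradiction.

So $d_a<0$ for some $a$. The Jacobian of (1) is

$$(Jv)_i=\sum_jf'(x_i-x_j)(v_j-v_i). \tag{4}$$

The indicator vector $v$ of the particles at $a$ satisfies $v^\top Jv=-m_ad_a>0$. If $f'$ is even, $J$ is symmetric, so it has a positive eigenvalue. $\square$

This completes the proof of the main theorem of [1].

**Remarks.**

1. Since $l_a+r_a\le2\pi$, a neighbour within distance $\tau$ in fact gives $S_a\ge1/\tau+1/(2\pi-\tau)$. So (2) can be weakened to
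$$\tau A<4\Big(1+\frac{\tau}{2\pi-\tau}\Big)f'(0).$$
2. If all gaps are known to be shorter than $M$, then $S_a>1/\tau+1/M$, and $M$ can replace $2\pi$ in (2). This is [1, Corollary 3.3].
3. To find a cluster with $d_a<0$, here and in Section 3, we use only that the $m_a$ are positive real numbers. So particles may carry arbitrary positive weights, as in [1, Theorem 6.1].

## 3. Self-attention

In this section $f=f_\beta$, so $f'(0)=1$. By (3), it is enough to show that $d_a\ge0$ forces $4S_a>A$.

**Lemma 4** (balance of forces). *Let $a$ be a cluster of a non-synchronized stationary point with $d_a\ge0$, and put $\gamma=\max(-\beta,0)$. Then $S_a\ge4/(\pi+2\gamma)$. If $\beta\ge0$, then also $S_a\ge2\sqrt\beta$.*

*Proof.* A cluster antipodal to $a$ exerts no force on it and contributes negatively to $d_a$. So there are clusters other than $a$ and $a+\pi$. Each has the form $b=a\pm t_b$ with $0<t_b<\pi$, and $f(t_b)>0$. By stationarity, the sums $\sum m_bf(t_b)$ over the two sides of $a$ have the same value $F>0$.

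Let $q(t)=f'(t)/f(t)=\cot t-\beta\sin t$. Among the distances $t_b$, let $u$ maximize $q$ on one side of $a$ and let $v$ maximize it on the other. Then $S_a\ge1/u+1/v$ and $d_a\le F\,(q(u)+q(v))$. Therefore

$$q(u)+q(v)\ge0. \tag{5}$$

If $u+v=\pi+2\varepsilon$ with $\varepsilon>0$, then $\sin u\sin v\le\cos^2\varepsilon$, and (5) gives

$$-2\gamma\le\cot u+\cot v=-\frac{\sin2\varepsilon}{\sin u\sin v}\le-2\tan\varepsilon\le-2\varepsilon.$$

So in all cases $u+v\le\pi+2\gamma$. The first claim follows from $1/u+1/v\ge4/(u+v)$.

If $\beta\ge0$, then $\beta\sin t+1/\sin t\ge2\sqrt\beta$ on $(0,\pi)$. Hence

$$q(t)\le\cot t+\frac1{\sin t}-2\sqrt\beta=\cot\frac t2-2\sqrt\beta\le\frac2t-2\sqrt\beta,$$

and (5) gives $1/u+1/v\ge2\sqrt\beta$. $\square$

**Lemma 5.** *If $\beta\ge0$, then $A^2\le8+40\beta$. If $-\frac14\le\beta<0$, then $A\le2e^{3/4}$.*

*Proof.* Since $f'''$ is even and has mean zero, $A=\int_0^\pi|f'''|$. This is the total variation of $f''$ on $[0,\pi]$. With $s=\sin t$, $c=\cos t$ and $z=\beta(1-c)$,

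$$f''=-sPe^{-z},\qquad P=1+3\beta c-\beta^2s^2.$$

For $\beta=0$ we have $P=1$. Otherwise $P$ is a quadratic in $c$ with the real roots $\big(-3\pm\sqrt{5+4\beta^2}\big)/(2\beta)$. So

$$\log|f''|=\tfrac12\log(1-c^2)+\log|P|+\beta(c-1)$$

is concave in $c$ between consecutive zeros of $f''$. Each arch of $|f''|$ therefore rises once and falls once, and contributes twice its height to $A$.

*Case $\beta\ge0$.* For $\beta>0$ the smaller root is below $-1$. So there is at most one arch with $P>0$ and at most one with $P<0$. Put $y=\beta s^2=z(1+c)\le2z$.

Where $P>0$, we use

$$s^2P=1+cy-(c-y)^2\le1+2z\le e^{2z}$$

to get $(f'')^2\le P\le1+3\beta$.

Where $P<0$, we use

$$-P=2\beta z-(z-1)^2-(3\beta-z)\le2\beta z,$$

which holds because $z\le2\beta$. It gives $(f'')^2\le\beta(2z)^3e^{-2z}\le(3/e)^3\beta\le2\beta$.

Hence $A\le2\sqrt{1+3\beta}+2\sqrt{2\beta}$, and so $A^2\le8(1+5\beta)$.

*Case $-\frac14\le\beta<0$.* Here $P\ge1-\frac34-\frac1{16}>0$, so there is one arch. Since $s\le e^{-c^2/2}$ and $P\le e^{3\beta c}$,

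$$|f''|\le e^{-c^2/2+4\beta c-\beta}\le e^{8\beta^2-\beta}\le e^{3/4}.\qquad\square$$

**Proof of Theorem 2.** Suppose that every $d_a\ge0$. If $\beta\ge0$, Lemmas 4 and 5 give

$$16S_a^2=6S_a^2+10S_a^2\ge\frac{96}{\pi^2}+40\beta>8+40\beta\ge A^2.$$

If $-\frac14\le\beta<0$, they give

$$4S_a\ge\frac{16}{\pi+1/2}>\frac{13}3>2e^{3/4}\ge A.$$

In both cases $4S_a>A$ for every $a$, contradicting (3). So some $d_a<0$, and $J$ has a positive eigenvalue as before. $\square$

## 4. Global synchronization

The passage from instability to global synchronization is standard and is the same as in [1, 3, 4]. It uses two classical facts about the gradient ascent of a real-analytic function $E$ on $\mathbb T^n$ in a smooth Riemannian metric. Neither was used above.

* Every trajectory converges to a critical point (Łojasiewicz [6]). The metric need not be analytic, since changing it alters only the constant in Łojasiewicz's gradient inequality.
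* The initial points whose trajectories converge to a critical point at which the Hessian has a positive eigenvalue form a null set [3, Lemma A.1].

**Corollary 6.** *Let $f$ be an odd real-analytic function satisfying the hypotheses of Theorem 1, or let $f=f_\beta$ with $\beta\ge-1/4$. Let $w_j>0$ be constants and let $G_i$ be smooth positive functions on $\mathbb T^n$. Then global synchronization holds for*

$$\dot x_i=-\frac1{G_i(x)}\sum_jw_j\,f(x_i-x_j).$$

*Proof.* As $f$ is odd, $-f$ has an even periodic antiderivative $\Phi$. The system is the gradient ascent of $E=\frac12\sum_{i,j}w_iw_j\Phi(x_i-x_j)$ in the metric $\sum_iw_iG_i\,dx_i^2$.

At a non-synchronized critical point, let $m_a$ be the total weight at $a$. By Theorem 1 or 2 and Remark 3, some $d_a<0$. The second derivative of $E$ along the indicator vector of that cluster is $-m_ad_a>0$. The two facts finish the proof. $\square$

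Taking $f=f_\beta$ and $w_j=1$, with $G_i=1$ or $G_i=\sum_je^{\beta(\cos(x_i-x_j)-1)}$, gives unnormalized and normalized self-attention. So Corollary 6 contains Theorem 2.3 and Corollaries 2.4 and 2.5 of [1].

## Appendix. The eigenvalue conclusion needs symmetry

This appendix is not used in the proofs. It constructs a smooth $f$ that satisfies the sign condition and (2), yet has a non-synchronized stationary point with no eigenvalue of positive real part.

Put $\delta=0.05$, $\tau=0.06$, $\theta_1=\pi-\delta/2$ and $\theta_2=\pi+\delta/2$. Take the even function that interpolates linearly the values $5,-1,0,0$ at the points $0,\ 0.06,\ 0.3,\ \pi$. It has mean zero, and the upward jumps of its slope total $2(100+25/6)<209$. Convolve it with a smooth even probability density supported in $[-0.001,0.001]$, and let $\varphi$ be the odd antiderivative of the result. Then:

* $\varphi(\delta)>0$ and $\varphi'(\pm\delta)=0$;
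* $\varphi'\le0$ on $[\delta,2\pi-\delta]$, and $\varphi=0$ on $[1,2\pi-1]$;
* $\tau A(\varphi)<13<4\varphi'(0)$.

Choose a smooth $k$ supported in $(-\tau,\tau)$ and vanishing at $0$ and $\pm\delta$, with $k'(-\delta)=8$ and $k'(\delta)=-3$. Fix $\varepsilon>0$ so small that $\varphi+\varepsilon k$ satisfies (2) strictly. Next choose a smooth periodic $h$ that vanishes on $[-\delta,\delta]$, has $h'<0$ on $[\tau,2\pi-\tau]$, and satisfies

$$h(\theta_1)=\varphi(\delta)=-h(\theta_2),\qquad h'(\theta_1)=-3\varepsilon,\qquad h'(\theta_2)=-\varepsilon.$$

For large $N$, the function $f=\varphi+\varepsilon k+h/N$ satisfies (2), and $f'<0$ outside $[-\tau,\tau]$.

Place $N$ particles at $0$ and one at each of $\theta_1,\theta_2$. This point is stationary, because $f(0)=0$ and

$$f(\theta_1)+f(\theta_2)=Nf(\theta_1)+f(-\delta)=Nf(\theta_2)+f(\delta)=0.$$

By (4), zero-sum vectors supported on the large cluster have eigenvalue $-Nf'(0)+4\varepsilon/N<0$. The vectors that are constant on each cluster, with values $v_0,v_1,v_2$, form a complementary invariant subspace. It contains the constant vector, which has eigenvalue $0$. On the quotient by that vector, in the coordinates $(v_1-v_0,\ v_2-v_0)$, the Jacobian is

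$$\varepsilon\begin{pmatrix}-5&8\\-3&4\end{pmatrix}+O(1/N).$$

The integer matrix has trace $-1$ and determinant $4$. So for large $N$ every eigenvalue has negative real part, except the simple zero eigenvalue due to rotation.
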